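\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{YO}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Lam}{{\mathit\Lambda}}
\newcommand{\vol}{{\mathrm{vol}}}
\newcommand{\Sol}{{\mathrm{Sol}}}
\newcommand{\Aff}{{\mathrm{Aff}}}
\newcommand{\CProj}{{\mathrm{CProj}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\begin{document}

\title[The Yano--Obata Conjecture]{A short proof of the Yano--Obata Conjecture
for complete K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

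\begin{abstract}
Calderbank, Eastwood, Matveev and Neusser showed that the only complete
K\"ahler manifold carrying a non-affine flow of c-projective transformations is
complex projective space, with a multiple of the Fubini--Study metric. We give
a short and elementary proof of this theorem. Such a flow forces the mobility
equation to have a solution satisfying one quadratic identity. Given this
identity, the second Bianchi identity determines the curvature.
\end{abstract}

\maketitle

\section*{Introduction}

C-projective geometry studies those curves in a K\"ahler manifold $(M,J,g)$
whose acceleration is a complex multiple of their velocity. These are the
\emph{$J$-planar curves} of Otsuki and Tashiro~\cite{OT}, and two K\"ahler
metrics on $(M,J)$ that share them are called \emph{c-projectively equivalent}.
The biholomorphisms $\phi$ for which $\phi^*g$ is c-projectively equivalent to
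$g$ form a Lie transformation group $\CProj(J,g)$~\cite{Ishihara,Yoshimatsu}.
It contains the group $\Aff(J,g)$ of biholomorphisms preserving the Levi-Civita
connection. For the Fubini--Study metric on $\CP^n$ the two groups are
$\mathrm{PGL}(n+1,\C)$ and $\mathrm{PU}(n+1)$. The Yano--Obata Conjecture
asserts that in no other complete example do their identity components differ.

\begin{YO}[Yano--Obata Conjecture]
Suppose $(M,J,g)$ is a connected complete K\"ahler manifold of real dimension
$2n\geq4$ with $\CProj_0(J,g)\neq\Aff_0(J,g)$. Then $(M,J,g)$ is holomorphically
isometric to $(\CP^n,J_{\mathrm{can}},c\,g_{FS})$ for some constant $c>0$.
\end{YO}

For closed manifolds this was established by Fedorova, Kiosak, Matveev and
Rosemann \cite{FKMR,MR}, and extended to indefinite metrics in~\cite{BMR}. The
complete case is due to Calderbank, Eastwood, Matveev and
Neusser~\cite[Theorem~7.6]{CEMN}. Their proof draws on the canonical Killing
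fields and regular points of a pair of metrics, on a theory of curvature
nullity and tractor connections, and on asymptotic estimates for the
c-projective Weyl tensor, with a separate argument for a borderline case. It
ends with an appeal to a theorem of Tanno~\cite{Tanno}. Building
on~\cite{CEMN}, Matveev and Neusser~\cite{MN} went on to bound the index of
$\Aff(J,g)$ in $\CProj(J,g)$, a refinement that we do not pursue.

\smallbreak
Our purpose is to prove the theorem directly. Metrics c-projectively equivalent
to $g$ are governed by the linear \emph{mobility equation}
$\nabla_XA=X\Lam^*+\Lam X^*$ for a Hermitian endomorphism $A$ and a vector field
$\Lam$. We show that a non-affine flow produces, after scaling $g$, a
non-parallel solution $D$ with
\[
D-D^2=\Lam\Lam^*.
\]
The integral curves of its vector field $\Lam$ are then geodesic segments. Along
each of them, the deviation from the Fubini--Study curvature, evaluated on
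suitable Jacobi fields, is parallel and vanishes at an endpoint, so it is zero.
This removes the need for both the Weyl tensor and Tanno's theorem. A second
economy comes from writing $A$ as a block matrix along a geodesic. One block is
constant, and this fact takes over the role of the integrals of the geodesic
flow. From c-projective geometry we quote only the Lie group property above and
the classical formula~\eqref{change}. The other results that we quote are
textbook facts.

Several of the ideas are borrowed. The division into cases by mobility, the
system~\eqref{extended} and the passage to a spectral projection come
from~\cite{FKMR}, the last having its origin in the cone construction
of~\cite{Gallot}. The algebra behind~\eqref{extended} follows the treatment of
curvature as a sectional operator in~\cite{BKM}. For mobility two, our argument
is closest to that of Matveev and Rosemann~\cite{MR}, who used the global
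ordering of eigenvalues to isolate one nonconstant eigenvalue on a closed
manifold. We show that completeness suffices to fix the remaining exponent. The
linear action on solutions is exploited in~\cite{CEMN,MN,Zeghib}, and two
complete metrics are compared along a geodesic in~\cite{CEMN,KM}. Propagating
curvature along nullity directions by the Bianchi identity is an old device,
see for instance~\cite{Maltz}.

Section~\ref{sec:mob} collects the facts we need about the mobility equation,
and Section~\ref{sec:char} shows that the quadratic identity characterises
$\CP^n$. We construct $D$ for mobility two in Section~\ref{sec:two} and for
higher mobility in Section~\ref{sec:three}. The theorem follows in
Section~\ref{sec:proof}.

\section{The mobility equation}\label{sec:mob}

Throughout, $(M,J,g)$ is a connected K\"ahler manifold of real dimension
$2n\geq4$, with Levi-Civita connection $\nabla$ and curvature
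$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We regard $TM$ as a complex vector
bundle, with $iX=JX$ and Hermitian product
$\langle X,Y\rangle=g(X,Y)+ig(X,JY)$. Traces, determinants, multiplicities and
orthogonal complements are taken over $\C$, and a scalar also denotes the
corresponding multiple of $\Id$. We put $Y^*=\langle\,\cdot\,,Y\rangle$, so that
$XY^*$ is the endomorphism $Z\mapsto\langle Z,Y\rangle X$.

The results of this section are known~\cite{ACG,DM,FKMR,MR}, but their proofs
are brief in this notation and we include them.

\subsection{C-projectively equivalent metrics}

Let $\Sol(g)$ be the real vector space of Hermitian endomorphism fields $A$ for
which there is a vector field $\Lam$ with
\begin{equation}\label{mob}
\nabla_XA=X\Lam^*+\Lam X^*\qquad\text{for all }X.
\end{equation}
It contains $\Id$, and its dimension is the \emph{mobility} of $g$. For a
solution $A$ we write
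\[
\lambda=\tr A\qquad\text{and}\qquad N=\nabla\Lam.
\]
The trace of~\eqref{mob} is $d\lambda=2g(\Lam,\cdot)$. Hence $\Lam$ is determined
by $A$, and $A$ is parallel if and only if $\lambda$ is constant. Replacing $g$
by a constant multiple $cg$ leaves $\Sol(g)$ unchanged and divides each of
$\Lam$, $N$ and $\Lam\Lam^*$ by $c$.

Any Hermitian metric $\tilde g$ on $(M,J)$ may be written as
\begin{equation}\label{gtilde}
\tilde g=(\det A)^{-1}g(A^{-1}\cdot,\cdot)
\end{equation}
for a unique positive definite Hermitian $A=A(g,\tilde g)$. If $\tilde g$ is a
K\"ahler metric c-projectively equivalent to $g$, then by~\cite{OT} its
Levi-Civita connection has the form
\begin{equation}\label{change}
\tilde\nabla_X=\nabla_X+\Gamma_X,\qquad\Gamma_X=\langle X,u\rangle+Xu^*,
\end{equation}
for some vector field $u$.

\begin{prop}[\cite{DM,MR}]\label{dictionary}
Let $\tilde g$ be c-projectively equivalent to $g$ and put $A=A(g,\tilde g)$.
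Then $QA\in\Sol(g)$ for all $Q\in\Sol(\tilde g)$, and in particular
$A\in\Sol(g)$. Moreover, $\tilde\nabla=\nabla$ if and only if $A$ is parallel, if
and only if $\det A$ is constant.
\end{prop}
\begin{proof}
Put $f=\det A$. Since $\vol(\tilde g)=f^{-n-1}\vol(g)$ is $\tilde\nabla$-parallel
and $\tr\Gamma_X=(n+1)\langle X,u\rangle$, we have $df=-2fg(u,\cdot)$. For any
$g$-Hermitian $P$, the $\tilde\nabla_X$-derivative of the contravariant tensor
$Pg^{-1}$ is $(\nabla_XP+\Gamma_XP+P\Gamma_X^*)g^{-1}$. Therefore
\[
\tilde\nabla_X(fPg^{-1})=f\bigl(\nabla_XP+X(Pu)^*+(Pu)X^*\bigr)g^{-1}.
\]
Take $P=QA$, so that $fPg^{-1}=Q\tilde g^{-1}$. The tensor $(XY^*+YX^*)g^{-1}$ is
the symmetrisation of $2(X\otimes Y+JX\otimes JY)$ and so does not involve the
metric. As $Q\in\Sol(\tilde g)$, the left hand side has this form for some $Y$
independent of $X$, and it follows that $P$ satisfies~\eqref{mob}. For $Q=\Id$
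we find $\Lam=-Au$, which gives the last statement.
\end{proof}

Consequently, every $\phi\in\CProj(J,g)$ acts linearly on $\Sol(g)$ by
\begin{equation}\label{action}
\phi\cdot Q=(\phi^*Q)\,A(g,\phi^*g).
\end{equation}
This is just the pullback of the weighted tensor $Qg^{-1}\vol(g)^{1/(n+1)}$, so it
defines a (right) group action that preserves positive semidefiniteness.

\subsection{Curvature identities}

The endomorphisms $X\wedge Y:=XY^*-YX^*$ span $\mathfrak u(TM)$. By the symmetries
of K\"ahler curvature, $R(X,Y)=\cR(X\wedge Y)$ for an operator $\cR$ on
$\mathfrak u(TM)$ that is symmetric with respect to the trace form. We extend
$\cR$ complex linearly to $\End(TM)$. The curvature tensor of constant
holomorphic sectional curvature $4$ is
\[
S(X,Y)=X\wedge Y+\tr(X\wedge Y).
\]

\begin{lem}\label{curv}
Let $A\in\Sol(g)$.
\begin{enumerate}
\item $N$ is Hermitian and $i\Lam$ is a Killing field. If $A$ is not parallel,
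then the open set $W=\{\Lam\neq0\}$ is dense and connected.
\item $\ad_A\circ\cR=\cR\circ\ad_A=-\ad_N$. In particular, $[A,N]=0$.
\item Suppose that $N=\mu-BA$ on an open set, for smooth real functions $\mu$ and
$B$, and put $G=R-BS$. Then, on this set, $G(X,Y)$ commutes with $A$ and
\begin{equation}\label{GLam}
G(X,i\Lam)=i\bigl((d\mu+B\,d\lambda)(X)-dB(X)A\bigr).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Differentiating~\eqref{mob} and skewing gives
\begin{equation}\label{ricci}
[R(X,Y),A]=Y(NX)^*+(NX)Y^*-X(NY)^*-(NY)X^*.
\end{equation}
Let $N_-$ be the conjugate linear part of $N$. The left hand side has type
$(1,1)$, so the complex bilinear part $Y(N_-X)^*-X(N_-Y)^*$ of the right hand
side vanishes. Taking $X,Y$ independent over $\C$ shows that $N_-=0$. Being half
the Hessian of $\lambda$, $N$ is thus Hermitian, and $\nabla(i\Lam)=iN$ is skew.
The zero set of a nontrivial Killing field is locally a submanifold of
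codimension at least two, which proves (1).

Equation~\eqref{ricci} now reads $[\cR Z,A]=[N,Z]$ for $Z=X\wedge Y$, that is,
$\ad_A\circ\cR=-\ad_N$. Transposing with respect to the trace form gives
$\cR\circ\ad_A=-\ad_N$, and evaluating this on $A$ gives $[A,N]=0$.

In (3) we have $[R(X,Y),A]=B[X\wedge Y,A]=B[S(X,Y),A]$, so $G(X,Y)$ commutes with
$A$. The Killing field $i\Lam$ satisfies $R(X,i\Lam)=\nabla_X(iN)$,
while~\eqref{mob} gives $S(X,i\Lam)=-i(\nabla_XA+d\lambda(X))$. Substituting
$N=\mu-BA$ yields~\eqref{GLam}.
\end{proof}

By (1), a solution that vanishes on a nonempty open set is parallel, and hence
zero.

\subsection{Solutions along geodesics}

Along a unit speed geodesic $\gamma$, choose a parallel unitary frame with first
vector $\dot\gamma$, and write
\begin{equation}\label{block}
A=\begin{pmatrix}r&v^*\\v&C\end{pmatrix},\qquad
\Lam=\begin{pmatrix}\ell\\w\end{pmatrix}
\end{equation}
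according to the splitting $\C\dot\gamma\oplus\dot\gamma^\perp$.
Then~\eqref{mob}, for $X=\dot\gamma$, becomes
\begin{equation}\label{blockODE}
\dot r=\ell+\bar\ell,\qquad\dot v=w,\qquad\dot C=0.
\end{equation}

\begin{lem}[\cite{MR}]\label{order}
If $g$ is complete, then the eigenvalues $\rho_1\leq\cdots\leq\rho_n$ of any
$A\in\Sol(g)$ satisfy $\rho_j(x)\leq\rho_{j+1}(y)$ for all $x,y\in M$ and $j<n$.
\end{lem}
\begin{proof}
Join $x$ to $y$ by a geodesic. By Cauchy's interlacing theorem, the $j$-th
eigenvalue of the constant matrix $C$ lies between $\rho_j$ and $\rho_{j+1}$ at
every point of this geodesic.
\end{proof}

\section{A characterisation of complex projective space}\label{sec:char}

The following result does for us the work of Tanno's theorem~\cite{Tanno}.

\begin{thm}\label{char}
Suppose $g$ is complete and admits a non-parallel solution $D\in\Sol(g)$ whose
vector field $\Lam$ satisfies
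\begin{equation}\label{quadratic}
D-D^2=\Lam\Lam^*.
\end{equation}
Then $(M,J,g)$ is holomorphically isometric to $\CP^n$ with the Fubini--Study
metric of holomorphic sectional curvature $4$.
\end{thm}
\begin{proof}
We show that $G=R-S$ vanishes on the dense set $W=\{\Lam\neq0\}$. As $D$ commutes
with $\Lam\Lam^*$, on $W$ we have
\[
D\Lam=\rho\Lam\qquad\text{with}\qquad\rho(1-\rho)=|\Lam|^2,
\]
and the eigenvalues of $D$ on $\Lam^\perp$ belong to $\{0,1\}$. In particular
$0<\rho<1$ and $d\rho=d\lambda=2g(\Lam,\cdot)$. The derivative
of~\eqref{quadratic} in a direction $X$ is
\[
Y\Lam^*+\Lam Y^*=0,\qquad\text{where}\quad Y=(1-\rho-D-N)X.
\]
This holds equally for $iX$, so $Y=0$. Therefore
\begin{equation}\label{N}
N=1-\rho-D.
\end{equation}
Now~\eqref{GLam}, with $B=1$ and $\mu=1-\rho$, gives $G(\cdot,i\Lam)=0$, and hence
also $G(\cdot,\Lam)=0$. Differentiating the latter gives
$(\nabla_XG)(Y,\Lam)=-G(Y,NX)$. Since $\nabla G=\nabla R$, the second Bianchi
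identity therefore becomes
\begin{equation}\label{bianchi}
(\nabla_\Lam G)(X,Y)+G(NX,Y)+G(X,NY)=0.
\end{equation}

By~\eqref{N}, $\nabla_\Lam\Lam=(1-2\rho)\Lam$, so the integral curves of
$\Lam/|\Lam|$ are geodesics. Along them $\dot\rho=2\sqrt{\rho(1-\rho)}$. By
completeness, any $x\in W$ thus lies in the interior of a unit speed geodesic
segment $\gamma\colon[0,\pi/2]\to M$ on which
\[
\rho=\sin^2s\qquad\text{and}\qquad\Lam=\sin s\cos s\;\dot\gamma.
\]
By~\eqref{blockODE}, the restriction of $D$ to $\dot\gamma^\perp$ is parallel
along $\gamma$. Hence $\dot\gamma^\perp$ is spanned, for $0<s<\pi/2$, by fields of
the form
\[
\sin s\;X_0\qquad\text{and}\qquad\cos s\;X_1,
\]
where $X_0,X_1$ are parallel along $\gamma$, with $DX_0=0$ and $DX_1=X_1$.
By~\eqref{N} we have $NX_0=\cos^2s\,X_0$ and $NX_1=-\sin^2s\,X_1$, so each of the
displayed fields satisfies $\nabla_\Lam X=NX$. If $X$ and $Y$ are two of them,
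then~\eqref{bianchi} says that the endomorphism $G(X,Y)$ is parallel along
$\gamma$. It vanishes at the endpoint where $X$ does, and so it vanishes at $x$.
Together with $G(\cdot,\Lam)=G(\cdot,i\Lam)=0$, this proves that $G=0$ at $x$.

Thus $R=S$ on $M$. By the theorems of Myers and Synge, $M$ is compact and simply
connected. A complete simply connected K\"ahler manifold of constant holomorphic
sectional curvature $4$ is holomorphically isometric to
$\CP^n$~\cite[Chapter~IX, \S7]{KN}.
\end{proof}

\section{Metrics of mobility two}\label{sec:two}

\begin{prop}\label{two}
Suppose $g$ is complete, has mobility two, and admits a one parameter group
$\phi_t$ of c-projective transformations, not all affine. Then a positive
constant multiple of $g$ satisfies the hypotheses of
Theorem~\textup{\ref{char}}.
\end{prop}
\begin{proof}
\emph{The solution $D$.}
The everywhere positive semidefinite solutions form a closed convex cone in the
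plane $\Sol(g)$, containing no line. This cone contains $\Id$ and
$A_t:=\phi_t\cdot\Id=A(g,\phi_t^*g)$, and $A_t$ is non-parallel for some $t$. So
the cone is a sector with two edges, each preserved by
$\phi_t=\phi_{t/2}\circ\phi_{t/2}$, and $\Id$ lies on neither. We may therefore
choose $D$ so that $D$ and $1-D$ span the two edges. Then $0\leq D\leq1$, and
$\phi_t$ multiplies $D$ by $e^{at}$ and $1-D$ by $e^{bt}$, where $a\neq b$.
Rescaling $t$, we arrange that $a=b+1$, so that~\eqref{action} gives
\begin{equation}\label{flow}
A_t=e^{bt}(e^tD+1-D),\qquad\phi_t^*D=e^tD\,(e^tD+1-D)^{-1}.
\end{equation}
In particular $D$ is not parallel. In the rest of the proof, $\lambda$, $\Lam$ and
$N$ refer to $D$.

\smallbreak\noindent\emph{The eigenvalues of $D$.}
By~\eqref{flow}, each ordered eigenvalue $\rho$ of $D$ satisfies
\begin{equation}\label{logistic}
\rho\circ\phi_t=e^t\rho/q,\qquad\text{where}\quad q=e^t\rho+1-\rho.
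\end{equation}
Since $\lambda$ is not constant, some ordered eigenvalue $\rho$ takes a value in
$(0,1)$, and by~\eqref{logistic} it then takes all such values.
Lemma~\ref{order} forces the eigenvalues before it to be identically $0$, and
those after it, say $m$ in number, to be identically $1$. Hence $\rho=\lambda-m$
is smooth and $d\rho=2g(\Lam,\cdot)$. The generator $V$ of the flow satisfies
$d\rho(V)=\rho(1-\rho)$, and $d\rho$ vanishes at the extrema of $\rho$. So the
connected dense set $W=\{\Lam\neq0\}$ equals $\{0<\rho<1\}$.

On $W$ the eigenvalue $\rho$ is simple. If $\xi$ is a unit eigenvector for it,
then~\eqref{mob} gives
$d\rho(X)=\langle(\nabla_XD)\xi,\xi\rangle=2g(X,\langle\Lam,\xi\rangle\xi)$. Thus
$\Lam$ spans the $\rho$-eigenspace, and
\begin{equation}\label{defB}
B(D-D^2)=\Lam\Lam^*,\qquad\text{where}\quad
B:=\frac{|\Lam|^2}{\rho(1-\rho)}=\frac{|d\rho|_g^2}{4\rho(1-\rho)}>0.
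\end{equation}
It remains to show that $B$ is constant, for then $Bg$ has the required property.

\smallbreak\noindent\emph{The function $B$.}
Since $N$ is Hermitian and commutes with $D$, the vector $N\Lam$ is a real
multiple of $\Lam$. Hence $d|\Lam|^2=2g(N\Lam,\cdot)$ is a multiple of $d\rho$, and
so is $dB$. Next, the inverse of the metric $\phi_t^*g$ is $(\det A_t)A_tg^{-1}$,
where $\det A_t=e^{(nb+m)t}q$ and $A_t\Lam=e^{bt}q\Lam$. Writing
$\tilde\rho=\rho\circ\phi_t$, we therefore have
\[
|d\rho|^2_{\phi_t^*g}=e^{((n+1)b+m)t}q^2|d\rho|_g^2,\qquad
d\tilde\rho=\frac{e^t}{q^2}\,d\rho,\qquad
\tilde\rho(1-\tilde\rho)=\frac{e^t}{q^2}\,\rho(1-\rho).
\]
It follows that $B\circ\phi_t=e^{\kappa t}B$ with $\kappa=(n+1)b+m+1$. As $\phi_t$
multiplies $\rho/(1-\rho)$ by $e^t$, the function $B\,((1-\rho)/\rho)^\kappa$ is
invariant under the flow. Its differential is a multiple of $d\rho$, and
$d\rho(V)\neq0$, so this function is a constant $c>0$ on $W$:
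\[
B=c\Bigl(\frac{\rho}{1-\rho}\Bigr)^{\kappa}.
\]

Suppose that $\kappa<0$. Follow the maximal integral curve of $-\Lam/|\Lam|$ in $W$
from a point where $\rho=\frac12$. Along this unit speed curve,
\[
\frac{d}{ds}\sqrt\rho=-\sqrt{B(1-\rho)}\leq-\sqrt{c/2},
\]
so it exists only up to a finite time $s_0$. By completeness it converges to a
point $x\notin W$, and necessarily $\rho(x)=0$. Then $B\to\infty$ as $s\to s_0$,
whence $\sqrt\rho/(s_0-s)\to\infty$. But $\rho$ is smooth and has a minimum at $x$,
so Taylor's theorem gives $\rho=O((s_0-s)^2)$, a contradiction. The same argument,
applied to $1-\rho$, excludes $\kappa>0$. Hence $B=c$, and~\eqref{defB} extends to
$M$ by continuity.
\end{proof}

\section{Metrics of mobility at least three}\label{sec:three}

\subsection{The extended system}

We first derive the system of~\cite{FKMR}. Positive definiteness allows us to
shorten the arguments given there and in~\cite[Section~6]{CEMN}.

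\begin{prop}\label{ext}
Suppose $g$ has mobility at least three and $A\in\Sol(g)$ is not parallel. Then
there are a real constant $B$ and a smooth real function $\mu$ on $M$ such that
\begin{equation}\label{extended}
N=\mu-BA\qquad\text{and}\qquad d\mu=-B\,d\lambda.
\end{equation}
\end{prop}

Choose $A'\in\Sol(g)$ so that $\Id,A,A'$ are linearly independent, and let
$\Lam'$ and $N'$ correspond to $A'$. We need the independence to hold pointwise.

\begin{lem}\label{pointwise}
The open set $U$ on which $\Id,A,A'$ are pointwise linearly independent is dense.
\end{lem}
\begin{proof}
If not, there is a nonempty connected open set on which either $A=p$, or $A$ is
nowhere scalar and $A'=p+qA$, for smooth real functions $p,q$. In the second
case, differentiation gives
\[
dp(X)+dq(X)A=XY^*+YX^*,\qquad\text{where}\quad Y=\Lam'-q\Lam.
\]
At each point choose $X\neq0$ with $dq(X)=dq(iX)=0$. The equations for $X$ and
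$iX$ show that $XY^*$ is scalar, so $Y=0$ because $n\geq2$. Hence $p$ and $q$ are
constant. The solution $A'-p-qA$ then vanishes on an open set, and so everywhere,
a contradiction. In the first case argue in the same way, with $A$ in place of
$A'$ and $q=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{ext}}]
By Lemma~\ref{curv}(2),
\[
\ad_A\circ\ad_{N'}=-\ad_A\circ\cR\circ\ad_{A'}=\ad_N\circ\ad_{A'}.
\]
View this as an identity in $\End(TM)\otimes\End(TM)$, where $P\otimes Q$ stands
for the map $Z\mapsto PZQ$. Taking trace-free parts in both factors, indicated by
a subscript~$\circ$, we obtain
\[
A_\circ\otimes N'_\circ+N'_\circ\otimes A_\circ
=N_\circ\otimes A'_\circ+A'_\circ\otimes N_\circ.
\]
On $U$ the elements $A_\circ$ and $A'_\circ$ are independent, so unique
factorisation in the symmetric algebra gives $N_\circ=-BA_\circ$ and
$N'_\circ=-BA'_\circ$ for a smooth real function $B$. Thus Lemma~\ref{curv}(3)
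applies on $U$, with the same $B$ and $G=R-BS$, to every linear combination of $A$
and $A'$. For $A$ itself it gives
\begin{equation}\label{alpha}
G(X,i\Lam)=i\bigl(\alpha(X)-dB(X)A\bigr),\qquad\text{where}\quad
\alpha=d\mu+B\,d\lambda.
\end{equation}

Fix $x\in U$ and let $E$ be an eigenspace of $A$ at $x$, with eigenvalue $\rho$.
Every $G(X,Y)$ preserves $E$, so $G(E,E^\perp)=0$ by the pair symmetry of
curvature. The first Bianchi identity then shows that $G(E^\perp,E^\perp)$
annihilates $E$. Hence $G(X,Y)$ annihilates $E$ for all $X\in E^\perp$ and all $Y$,
and~\eqref{alpha} yields
\begin{equation}\label{perp}
\alpha=\rho\,dB\quad\text{on }E^\perp.
\end{equation}
We claim that $dB=0$ at $x$. If $[A,A']\neq0$ at $x$, this follows
from~\eqref{alpha}, because $G(X,i\Lam)$ commutes with $A'$. Otherwise $\Id,A,A'$
are independent and simultaneously diagonal at $x$, so some combination of $A$
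and $A'$ has at least three distinct eigenvalues there. Each of its eigenvectors
is orthogonal to two of its eigenspaces, and~\eqref{perp} for this combination
shows that $dB$ vanishes on that eigenvector. The claim follows. Since $A$ has at
least two eigenspaces at $x$, \eqref{perp} now gives $\alpha=0$ as well.

Hence $G(\Lam,i\Lam)=0$ on $U$. So on $U\cap W$, where $W=\{\Lam\neq0\}$, the
function $4B$ is the holomorphic sectional curvature of the line $\C\Lam$. This
curvature is a smooth function on the connected set $W$, and its differential
vanishes on a dense subset, so it is constant. Thus $B$ is constant on $U$.
Putting $\mu=(\tr N+B\lambda)/n$ on all of $M$, we obtain~\eqref{extended} by
continuity.
\end{proof}

\subsection{Pairs of complete metrics}

\begin{prop}\label{three}
Suppose $g$ is complete and has mobility at least three. Let $\tilde g$ be a
complete K\"ahler metric that is c-projectively equivalent to $g$, with
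$\tilde\nabla\neq\nabla$. Then a positive constant multiple of $g$ satisfies the
hypotheses of Theorem~\textup{\ref{char}}.
\end{prop}
\begin{proof}
The solution $A=A(g,\tilde g)$ is not parallel, so it satisfies~\eqref{extended}
for some constant $B$. We first show that $B>0$.

By Proposition~\ref{dictionary}, there is a unit speed geodesic
$\gamma\colon\R\to M$ of $g$ along which $f=\det A$ is not constant. In the
notation~\eqref{block}, equations~\eqref{blockODE} and~\eqref{extended} give
$\dot\ell=\mu-Br$, $\dot w=-Bv$ and $\dot\mu=-B\dot r$. Hence $\dddot r=-4B\dot r$
and $\ddot v=-Bv$. The second of these implies that $h=v^*C^{-1}v$ satisfies
$\dddot h=-4B\dot h$, because $C$ is constant. Now $f=(r-h)\det C$ and
$\langle A^{-1}\dot\gamma,\dot\gamma\rangle=f^{-1}\det C$, so that,
using~\eqref{gtilde},
\[
\dddot f=-4B\dot f\qquad\text{and}\qquad
\tilde g(\dot\gamma,\dot\gamma)=f^{-2}\det C.
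\]
If $B\leq0$, then the positive nonconstant function $f$ is either a polynomial of
degree two, or of the form $c_0+c_+e^{ks}+c_-e^{-ks}$ with $k>0$ and $c_\pm\geq0$
not both zero. Thus it grows at least quadratically on one half of $\gamma$. That
half has finite $\tilde g$-length, and so lies in a compact set, since $\tilde g$
is complete. But $\det A$ is bounded on compact sets, a contradiction.

Hence $B>0$, and on replacing $g$ by $Bg$ we may assume that $B=1$. Consider the
following connection and Hermitian endomorphism on the bundle $TM\oplus\C$:
\[
\hat\nabla_X=\nabla_X+\begin{pmatrix}0&-X\\X^*&0\end{pmatrix},\qquad
\hat A=\begin{pmatrix}A&\Lam\\\Lam^*&\mu\end{pmatrix}.
\]
For any Hermitian endomorphism written in this form, $\hat\nabla_X\hat A$ is the
Hermitian matrix
\begin{equation}\label{hat}
\begin{pmatrix}\nabla_XA-X\Lam^*-\Lam X^*&\nabla_X\Lam+(A-\mu)X\\
(\nabla_X\Lam+(A-\mu)X)^*&d\mu(X)+2g(\Lam,X)\end{pmatrix}.
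\end{equation}
So~\eqref{mob} and~\eqref{extended} say that $\hat A$ is parallel. Its eigenvalues
are then constant and its spectral projections are parallel. Since $\hat A$ is a
linear combination of these projections and $\Lam\not\equiv0$, one of them,
\[
\hat D=\begin{pmatrix}D&\Lam_D\\\Lam_D^*&\mu_D\end{pmatrix},
\]
has $\Lam_D\not\equiv0$. By~\eqref{hat}, the upper left block of
$\hat\nabla\hat D=0$ says that $D$ solves~\eqref{mob} with vector field $\Lam_D$.
The upper left block of $\hat D^2=\hat D$ is $D-D^2=\Lam_D\Lam_D^*$, as required.
\end{proof}

\section{The proof of the Yano--Obata Conjecture}\label{sec:proof}

Let $g$ be complete, with $\CProj_0(J,g)\neq\Aff_0(J,g)$. A connected Lie group is
generated by its one parameter subgroups, so there is a one parameter group
$\phi_t$ of c-projective transformations with $\phi_1$ not affine. By
Proposition~\ref{dictionary}, $A(g,\phi_1^*g)$ is a non-parallel solution of the
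mobility equation, and so $g$ has mobility at least two. If the mobility is two,
we apply Proposition~\ref{two}. If it is greater, we apply
Proposition~\ref{three} to the complete metric $\tilde g=\phi_1^*g$. In either
case, Theorem~\ref{char} shows that $(M,J,g)$ is holomorphically isometric to
$\CP^n$ with a positive constant multiple of the Fubini--Study metric.\qed

\begin{rem}
No flow is involved in Proposition~\ref{three}. With Theorem~\ref{char}, it
therefore also reproves~\cite[Corollary~7.3]{CEMN}: two complete c-projectively
equivalent K\"ahler metrics of mobility at least three have the same Levi-Civita
connection, unless the manifold is $\CP^n$ with a multiple of the Fubini--Study
metric.
\end{rem}

\end{document}
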